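# Sharp Threshold for Mobility Edges in Self-Dual Quasiperiodic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the Aubry-André model can acquire mobility edges without losing its self-duality, when a second-neighbor hopping and a second harmonic of equal relative strength $\sigma$ are added. We prove this and determine for which $\sigma$ it is possible. Localized and extended states coexist for some frequency and modulation strength if and only if $|\sigma|>(3-2\sqrt2)/4$. Up to this value the Aubry-André transition survives at every energy and every irrational frequency. We also prove coexistence at the golden mean, where the ground state localizes at one fifth of the self-dual modulation strength and later delocalizes again. The proofs use no numerical simulation.

---

Disorder can stop the propagation of waves [1]. In three dimensions, localized and extended states are expected to share one spectrum, with a mobility edge between them. Uncorrelated disorder in one dimension localizes every state, and quasiperiodic lattices are the simplest chains in which a transition takes place.

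The basic example is the Aubry-André (AA) model [2]. Fourier transformation maps it to itself, and its whole spectrum changes character at the self-dual point [2,3]. Deformations with an energy-dependent duality have exactly known mobility edges [4], which have been established rigorously [5].

Wang, Li and Nakayama [6] found numerically that mobility edges can also appear when the original, energy-independent duality is retained. Related self-dual chains were studied in Ref. [7], and Ref. [8] locates transitions by comparing the flux and phase dependence of periodic approximants. Closest to the present work, Lee, Čadež and Kim [9] derived a sum rule for the Lyapunov exponents of a family containing the model of Ref. [6]. From it they obtained an implicit equation for the edges, taking the chain and its dual to delocalize at the same energy. To our knowledge it has not been proved that this model ever has a mobility edge, nor has it been determined which deformations produce one.

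In this work we settle both questions. The AA transition is stable up to a finite deformation, which we find exactly, and every stronger deformation can produce mobility edges. Full proofs are in the Supplemental Material below.

The model is

$$
Eu_n=u_{n+1}+u_{n-1}+\sigma(u_{n+2}+u_{n-2})+\lambda(\cos\theta_n+\sigma\cos2\theta_n)u_n, \tag{1}
$$

with $\theta_n=\theta+2\pi\alpha n$, $\lambda>0$ and $\sigma\neq0$. Fourier transformation gives the same equation with $(E,\lambda)$ replaced by $(2E/\lambda,4/\lambda)$. We call it the dual chain. For irrational $\alpha$ the spectrum $\Sigma$ does not depend on $\theta$.

To distinguish the phases we use the Lyapunov exponents $\gamma_1\ge\gamma_2\ge0$ of the $4\times4$ transfer matrix, and the exponents $\hat\gamma_1\ge\hat\gamma_2\ge0$ of the dual chain. The localization length is $1/\gamma_2$. Define

$$
\Delta(E)=\hat\gamma_1-\gamma_1+\ln(\lambda/2). \tag{2}
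$$

The edge equation of Ref. [9] is $\Delta=0$. Our first result justifies it and identifies the phases on its two sides.

**Theorem 1.** *For irrational $\alpha$ and $E\in\Sigma$,*

$$
\gamma_2=\max(\Delta,0),\qquad \hat\gamma_2=\max(-\Delta,0). \tag{3}
$$

*Let $\alpha$ be Diophantine. For almost every $\theta$, the spectrum is purely absolutely continuous where $\Delta<0<\gamma_1$. It is pure point, with exponentially decaying eigenfunctions, where $\Delta>0$ and $\hat\gamma_1>0$. Each of these two parts of $\Sigma$ has positive Lebesgue measure if it is nonempty.*

We call these parts *extended* and *localized*, for any irrational $\alpha$. For $\lambda<2$ the condition $\Delta>0$ already implies $\hat\gamma_1>0$. The spectrum is *mixed* if both parts are nonempty. A mobility edge, possibly inside a gap, then lies between them.

The main result is the exact range of deformations that allow a mixed spectrum.

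**Theorem 2.** *Let $\sigma_c=(3-2\sqrt2)/4\approx0.0429$.*

*(i) If $|\sigma|\le\sigma_c$, then for every irrational $\alpha$ all of $\Sigma$ is extended for $\lambda<2$ and localized for $\lambda>2$. At $\lambda=2$, $\gamma_2=0$ on $\Sigma$.*

*(ii) If $|\sigma|>\sigma_c$, there is a nonempty open set of pairs $(\alpha,\lambda)$, with $\lambda<2$, in which the spectrum is mixed whenever $\alpha$ is irrational.*

Part (ii) does not prescribe the frequency. The next result covers an explicit range containing the value $\alpha=(\sqrt5-1)/2$ used in Ref. [6].

**Theorem 3.** *Let $\alpha$ be any irrational number in $[\frac13,\frac25]\cup[\frac35,\frac23]$, and let $\lambda=2/5$. There is an open interval of $\sigma$ in $(\frac18,\frac14)$ on which the bottom of the spectrum is localized, while all of $\Sigma\cap[0,\infty)$, which is nonempty, is extended. The spectrum stays mixed for nearby $\lambda$.*

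The mechanism is interference between the two channels through which a wave crosses a barrier. We show that the fastest-growing solution depends continuously on $\theta$ whenever $\gamma_1>\gamma_2$. Its sign pattern therefore cannot change along a path of parameters unless $\gamma_1=\gamma_2$ somewhere on the path. We construct paths on which the pattern does change, while an estimate for the dual chain keeps $\gamma_1+\gamma_2$ positive. At the crossing both exponents are positive, and the states are localized.

Some comments are in order. First, Theorem 3 implies reentrant localization. On $\Sigma$ we have $\hat\gamma_1\le\frac12\ln(2/\lambda)+O(1)$ as $\lambda\to0$, so $\Delta<0$ for small $\lambda$. By duality, $\Delta$ at the ground state has the signs $-,+,-,+$ at small $\lambda$, at $\lambda=2/5$, at $\lambda=10$ and at large $\lambda$. In particular, the coexistence region above $\lambda=2$ ends at a finite strength.

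Second, $\Delta$ is continuous, so the localization length diverges as the localized part approaches an edge lying in $\Sigma$. The abrupt change reported in Ref. [6] can occur, in the infinite chain, only across a gap. Edges lying in $\Sigma$ do exist: by Theorems 2(i) and 3, $\Delta$ vanishes at the ground state for some intermediate $\sigma$.

Third, Theorem 2 covers the value $\sigma=1/3$ of Ref. [6], and Theorem 3 covers its frequency, but we do not treat the two together. We also leave open the spectral type at the energies outside the two parts above, and the spreading exponents of wave packets.

For waveguide arrays or optical lattices realizing Eq. (1), a second-neighbor coupling below about $4.3\%$ cannot produce a mobility edge at any incommensurate ratio. At the golden mean a coupling below $25\%$ suffices, although both the dispersion and the potential then have a single minimum. We have not estimated the widths of the parameter windows.

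In conclusion, self-duality is compatible with the coexistence of absolutely continuous and pure point spectrum in a chain of hopping range two. This coexistence is possible precisely for $|\sigma|>(3-2\sqrt2)/4$.

## Supplemental Material

The substitution $u_n\to(-1)^nu_n$, $\theta\to\theta+\pi$ turns the Hamiltonian with parameter $\sigma$ into minus the one with $-\sigma$. We therefore take $\sigma>0$. Put

$$
b=1/\sigma,\quad g=\lambda/2,\quad e=-E/\sigma,\quad \omega=2\pi\alpha,\quad k(\theta)=2\cos2\theta-2b\cos\theta .
$$

After this substitution Eq. (1) reads

$$
(Qu)_n\equiv u_{n+2}-bu_{n+1}+d(\theta_n)u_n-bu_{n-1}+u_{n-2}=0,\qquad d=e+gk. \tag{S1}
$$

The dual chain has $\hat d=(e+k)/g$ in place of $d$. For rational $\alpha$, $\Sigma$ denotes the union of the spectra over $\theta$. It depends continuously on all parameters [10].

We call the chain *dominated* if its transfer matrices have a continuous invariant line, the *top line*, that grows uniformly faster than an invariant complement. This is an open condition in all parameters, including $\alpha$. The splitting is continuous in the parameters and analytic in $E$ and $\theta$ [11].

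Let $\gamma_i(h)$ be the exponents at the complex phase $\theta+ih$. For irrational $\alpha$ we use three facts from Avila, Jitomirskaya and Sadel [11].

- The exponents are jointly continuous in the frequency and the analytic transfer matrix.
- Each sum $\gamma_1(h)+\dots+\gamma_j(h)$ is convex and piecewise affine in $h$.
- Where $\gamma_j>\gamma_{j+1}$, the top $j$ directions dominate the others exactly when this sum is locally affine. Its slope is then an integer.

Here the sums are also even in $h$.

### S1. Duality and domination

Let $\alpha$ be rational with denominator $q$. The determinant of the $q\times q$ Bloch matrix at momentum $\vartheta$ is even and $2\pi/q$-periodic in both $\vartheta$ and $\theta$. Counting degrees gives a Chambers-type formula [12] for it:

$$
\mathcal P=\xi^2-A\xi+g^q\eta^2-B\eta+C\xi\eta+P,\qquad \xi=2\cos q\vartheta,\quad \eta=2\cos q\theta . \tag{S2}
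$$

The coefficient $C$ comes from the second harmonics alone. It is $g^{q/2}$ times the middle coefficient of the characteristic polynomial of a unitary matrix whose spectrum is invariant under multiplication by $e^{2i\omega}$. Hence $|C|\le2g^{q/2}$.

The roots of $\mathcal P$ in $\xi$ are $\mu_i+1/\mu_i$, where $|\mu_1|\ge|\mu_2|\ge1$ are the Floquet multipliers. Its roots in $\eta$ are $\hat\mu_i+1/\hat\mu_i$, with the multipliers of the dual chain.

Replace $\theta$ by $\theta+ih$, with $h\ge0$. Average $q^{-1}\ln|\mathcal P|$ over both angles, using Jensen's formula in either order. Along approximants of an irrational $\alpha$, the functions $q^{-1}\ln|\hat\mu_i(\vartheta)|$ converge to $\hat\gamma_i$ in $L^1$. This follows from the continuity of the exponents and the uniform upper bounds in Sec. 5 of Ref. [11]. We obtain

$$
\gamma_1(h)+\gamma_2(h)=\ln g+\max(\hat\gamma_1,h)+\max(\hat\gamma_2,h). \tag{S3}
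$$

This is a version of the multiplicative Jensen formula of Ref. [13]. At $h=0$ it is the sum rule of Ref. [9], and it gives $\gamma_2-\hat\gamma_2=\Delta$.

Suppose that $\gamma_2$ and $\hat\gamma_2$ are both positive. Then (S3) is constant near $h=0$, so the top two directions dominate. The chain is uniformly hyperbolic, and hence $E\notin\Sigma$ [14]. This proves Eq. (3).

**Lemma 1.** *If $\alpha$ is irrational and $\gamma_1>\gamma_2$, the chain is dominated.*

*Proof.* The gap persists for small $h>0$, so the slope of $\gamma_1(h)$ there is a nonnegative integer. If it is zero, the chain is dominated.

Otherwise $\gamma_1(h)\ge\gamma_1+h$ for all $h\ge0$. As $h\to\infty$ we have $|d|\sim ge^{2h}$, so $\gamma_1(h)\le h+\frac12\ln g+o(1)$. Thus $2\gamma_1\le\ln g\le\gamma_1+\gamma_2$ by (S3), a contradiction. ∎

### S2. Spectral types

We combine the reduction to a two-dimensional center [15] with the passage from reducibility to localization [16]. Let $\alpha$ be Diophantine, and let $I$ be a small interval around a point of $\Sigma$ with $\Delta<0<\gamma_1$. We show that on $I$ the chain is absolutely continuous and its dual is localized. Exchanging the two chains then completes Theorem 1.

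On $I$ we have $\gamma_1>\gamma_2$ and $\hat\gamma_2>0$. By Lemma 1 and conservation of the Wronskian, the state space splits into a growing line, a decaying line and a symplectic central plane. An oriented plane bundle over the circle is trivial. In an analytic symplectic frame the central dynamics is therefore a cocycle $M_E(\theta)\in SL(2,\mathbb R)$.

Both $\gamma_1(h)$ and (S3) are constant for small $h$. Hence for $E\in\Sigma\cap I$ the exponent of $M_E$ vanishes on a complex strip. Such a cocycle is almost reducible, by Avila's theorem [17]. In particular it is homotopic to a constant and has a rotation angle $\varrho(E)$. By Eliasson's theorem [18], it is analytically conjugate to the rotation by $\varrho$ whenever $\varrho$ lies in a certain set of full measure.

The angle $\varrho$ is monotone, and the integrated density of states $N$ satisfies

$$
dN=|d\varrho|/\pi\quad\text{on } I. \tag{S4}
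$$

To see this, take a nearby rational frequency, for which the splitting persists. The bands in $I$ are the energies at which the central monodromy has eigenvalues $e^{\pm iq\vartheta}$. On them $dN=|d\vartheta|/\pi=|d\varrho|/\pi$, and between them $\varrho$ is constant. The Bloch wave with multiplier $e^{iq\varrho}$ carries a current whose sign is fixed by the orientation of the frame. This is the sign of its group velocity, so $\varrho$ is monotone. Passing to the limit gives (S4).

Thus $M_E$ is conjugate to a rotation for $dN$-almost every $E\in I$. At each such energy $|\varrho(E')-\varrho(E)|\le C_E|E'-E|$, so $dN$ is absolutely continuous on $I$. Discard the countably many values of $\varrho$ that are taken more than once, and call the set of remaining angles $J$. Then $|J|=\pi N(I)$.

For $\varrho\in J$ the chain has a solution $e^{in\varrho}\phi_\varrho(\theta_n)$, with $\phi_\varrho$ analytic and normalized in $L^2$. The Fourier coefficients of $\phi_\varrho$ form an exponentially decaying eigenvector of the dual chain at phase $\varrho$.

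By translation and reflection, the dual chain at phase $\vartheta$ has one such eigenvector for each sign and each integer $m$ with $\pm(\vartheta+m\omega)\in J$. For almost every $\vartheta$ their eigenvalues are distinct. Their total weight at a given site, averaged over $\vartheta$, is $2|J|/2\pi=N(I)$. This equals the whole averaged spectral weight of $I$, so they are complete in $I$ for almost every $\vartheta$.

Transforming this expansion back, the spectral measure in $I$ of the original chain at site $n$ is

$$
\pi^{-1}\int_J|\phi_\varrho(\theta_n)|^2\,\delta_{E(\varrho)}\,d\varrho
$$

for almost every $\theta$. It is absolutely continuous with respect to $dN$, and hence with respect to Lebesgue measure. ∎

### S3. Absence of mobility edges: Theorem 2(i)

Set

$$
c=2+b^2/4\quad(b\ge4),\qquad c=2b-2\quad(b\le4),\qquad p=c-d,\qquad \hat p=c-\hat d .
$$

We call Eq. (S1) with $p=0$ the *free* equation. For $b\ge4$ its characteristic roots are $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$, where $\zeta\ge1$ and $\zeta+\zeta^{-1}=b/2$. For $b<4$ they are $1,1,e^{\pm i\kappa}$, where $2\cos\kappa=b-2$, and we put $\zeta=1$.

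Let $K$ be the free solution with $K(-1)=K(0)=K(1)=0$ and $K(2)=1$. Explicitly,

$$
\sum_{n\ge0}K(n+2)x^n=(1-\zeta x)^{-2}(1-x/\zeta)^{-2}\ \ (b\ge4),\qquad
K(n)=\frac{n-\sin n\kappa/\sin\kappa}{2-2\cos\kappa}\ \ (b<4).
$$

Thus $K(n)>0$ for $n\ge2$, $K(n)\to\infty$, and every free solution is $O(K(n))$. Every solution of (S1) satisfies

$$
u_n=u_n^0+\sum_{j=0}^{n-2}K(n-j)\,p(\theta_j)\,u_j \tag{S5}
$$

with a free solution $u^0$.

**Lemma 2.** *Let $g<1$, and suppose that*

$$
e<(1+g)c,\qquad (1+g)e+2g(2b+2)<(1+g^2)c. \tag{S6}
$$

*Then $\Delta<0<\gamma_1$.*

*Proof.* We have

$$
p-g^2\hat p=(1-g)[(1+g)c-e],\qquad p+g^2\hat p=(1+g^2)c-(1+g)e-2gk .
$$

Both are positive, since $\max k=2b+2$. Hence $p\ge p_0>0$, and $|\hat p|\le\rho^2p$ for some $\rho$ with $1\le\rho<1/g$.

Let $w$ solve (S5) with $u^0_n=K(n+2)$. It is positive, and $w_{n+m}\ge K(m)p_0w_n\ge2w_n$ for a fixed large $m$. So $\gamma_1>0$.

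Now iterate (S5) for the dual chain. Each term in the expansion of $\hat u_n$ contains at most $n/2$ factors $\hat p$. Comparing term by term gives $|\hat u_n|\le\text{const}\cdot\rho^nw_n$. Therefore $\hat\gamma_1\le\gamma_1+\ln\rho$, and $\Delta\le\ln(\rho g)<0$. ∎

The condition $\sigma\le\sigma_c$ means $b\ge12+8\sqrt2$, which implies $6b-2\le c$. On $\Sigma$ we have $e\le(1+g)(2b-2)$, so the first inequality in (S6) holds. The left side of the second is at most

$$
(1+g)^2(2b-2)+2g(2b+2)<(1+g^2)(6b-2)\le(1+g^2)c .
$$

This proves Theorem 2(i) for $\lambda<2$. Duality gives $\lambda>2$, and at $\lambda=2$ we have $\Delta\equiv0$. ∎

### S4. Existence above the threshold: Theorem 2(ii)

It suffices to find one irrational $\alpha$ and one $g<1$ with mixed spectrum. The continuity of $\Sigma$ and of the exponents then gives the open set.

We need a criterion at rational frequency. Suppose that $E\in\Sigma$, that the dual chain is dominated, and that

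$$
\max_\theta|\mu_1|<g^q\min_\vartheta|\hat\mu_1|. \tag{S7}
$$

The growth rate $\gamma_1$ is upper semicontinuous, and the multiplier along the dual top line is continuous. Hence, for all nearby irrational frequencies, $\Delta>0$ at some spectral energy near $E$.

*The case $b=4$.* At $\alpha=1/3$ the $3\times3$ determinant (S2) has $C=0$ and

$$
A=b^3+3b-3be,\qquad B=g^3(b^3+3b)-3beg^2,
$$
$$
P=e^3-3e(b^2+1)(1+g^2)+(6b^2-2)(1+g^3).
$$

Take $g=3/10$ and $e=19/3$. Then

$$
\mathcal P=\xi^2+0.027\eta^2+4.788\eta+P,\qquad -1.5<P<-1.49 .
$$

It vanishes at $\eta=0$ for some $\xi\in(0,2)$, so $E\in\Sigma$.

For $\eta\in[-2,2]$ the roots satisfy $|\xi|^2<11$, so $|\mu_1|<4.4$. For $\xi\in[-2,2]$ one root has $|\eta|<1$ and the other has $|\eta|>176$. So the dual chain is dominated and $g^3|\hat\mu_1|>4.7$, which gives (S7). Finally, (S6) holds for all $E\ge0$. The spectrum contains positive energies, because the Hamiltonian has zero mean. So the spectrum is mixed.

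*The case $b\ne4$.* We work at small frequency. Define $\chi>0$ by $\zeta^{-n}K(n)=\chi n+O(1)$, and put $\nu_0=\sqrt{(b+4)/\chi}$.

**Lemma 3.** *Let $p=G[k(\pi)-k(\theta)]-\nu\omega$, where $G=1+O(\omega)$ and $\nu$ is fixed, with $\nu=0$ or $\nu_0<\nu<3\nu_0$. For all small $\omega>0$, whether $\alpha$ is rational or not, the chain is dominated. Its top line grows at a rate at least $\gamma_0>0$, independent of $\omega$. The top line bundle is orientable if and only if $\nu=0$.*

*Proof.* Write the free continuation of the state $(u_{n-2},\dots,u_{n+1})$ as

$$
\zeta^{-m}u^0_m=a+a'(m-n)+r_m ,
$$

where $r$ collects the other two modes. Put $\|r\|=\sup_{m\ge n}|r_m|$ and $v_n=\zeta^{-n}u_n=a+r_n$. By (S5), one step acts as

$$
a\mapsto a+a'+O(|pv_n|),\qquad a'\mapsto a'+\chi pv_n, \tag{S8}
$$

and increases $\|r\|$ by at most $O(|pv_n|)$. Consider the convex cone $\mathcal C=\{a'\ge0,\ \|r\|\le a/2\}$. Put $x=(\theta-\pi)/\sqrt\omega$ and fix a large $x_0$. Start with a nonzero state in $\mathcal C$, at a phase in the window $x\in[x_0,x_0+1]$, and follow it once around the circle.

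Until the phase reaches $x=-x_0$ we have $p\ge0$, so all terms of (S5) are nonnegative. On a fixed fraction of this stretch $p$ is bounded below, and there $v$ doubles after a fixed number of steps. Thus $\sum_jp(\theta_j)v_j$ exceeds the initial value of $a+a'$ by a factor $e^{c_1/\omega}$, with $c_1>0$. On arrival, $a'$ is at least $\chi$ times this sum, and

$$
\|r\|=O(a'),\qquad a\ge-O(a').
$$

Now normalize $(w,w')=(a,a'/\sqrt\omega)$ to unit length. Then $\|r\|=O(\sqrt\omega)$, and $(w,w')$ lies within $O(\sqrt\omega)$ of the closed positive quadrant. For bounded $x$ we have $p=\omega[(b+4)x^2-\nu+o(1)]$. During the next $O(\omega^{-1/2})$ steps $\|r\|$ stays $O(\sqrt\omega)$, and (S8) is a convergent Euler scheme for

$$
w''=\chi[(b+4)x^2-\nu]\,w .
$$

This oscillator has the levels $\nu=\nu_0,3\nu_0,\dots$. As $x_0\to\infty$, the image at a fixed $x$ of the quadrant at $-x_0$ shrinks to the ray of the solution decaying at $-\infty$. For $\nu=0$ this solution and its derivative tend to $+\infty$ as $x\to+\infty$. For $\nu_0<\nu<3\nu_0$ it has exactly one node, and both tend to $-\infty$.

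Hence, for large $x_0$ and then small $\omega$, the state returns to the window in the interior of $\mathcal C$ in the first case and of $-\mathcal C$ in the second. It has been amplified by at least $e^{c_1/2\omega}$. A strictly invariant cone implies domination [11,19], and the amplification gives $\gamma_0$.

Finally, lift the top line to a nonvanishing section over $\mathbb R$. Let $o=\pm1$ be the sign it acquires over one period, and let $\varsigma$ be the constant sign of its one-step multiplier. A return after $n$ steps has the sign $o\varsigma^n$. The window contains returns after both $n$ and $n+1$ steps, with equal signs. So $\varsigma=1$, and $o$ is the sign found above. ∎

Let $b<12+8\sqrt2$ and $b\neq4$. Fix $\hat\nu=5\nu_0/2$, and consider the rectangle

$$
\omega_0/2\le\omega\le\omega_0,\qquad 0\le\nu\le2\nu_0 ,
$$

with $\omega_0$ small. On it define

$$
g=\frac{c+k(\pi)+\nu\omega}{c+k(\pi)+\hat\nu\omega}<1,\qquad e=c-gk(\pi)+\nu\omega .
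$$

Then $p$ has the form in Lemma 3 with $(G,\nu)=(g,\nu)$, and $\hat p$ has it with $(1/g,\hat\nu)$.

On the sides $\nu=0$ and $\nu=2\nu_0$ the chain is dominated, and the orientability of its top line differs. Orientability is locally constant on the dominated set. The closed set where domination fails therefore separates these two sides. So it contains a connected subset $\mathcal G$ joining the other two sides.

We claim that $E\in\Sigma$ somewhere on $\mathcal G$. Otherwise gap labeling [10] gives $N=m+j\alpha$ on all of $\mathcal G$, with fixed integers $m$ and $j$.

As $\omega_0\to0$, the moments of the density of states converge to those of $k(\vartheta)+k(\theta)$ on the torus, and $-e\to2b+2-c$. This value lies strictly between $2\min k$ and $2\max k$. For $b<4$ it equals $4$. For $b>4$ the lower inequality is $b^2-24b+16<0$, which is exactly the assumption $\sigma>\sigma_c$.

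Hence $N\to N_*\in(0,1)$ uniformly on the rectangle. But $m=2N|_{\omega_0/2}-N|_{\omega_0}$, evaluated at the two ends of $\mathcal G$, then tends to $N_*$. This is impossible for an integer, and the claim follows.

Take a point of $\mathcal G$ with $E\in\Sigma$. If its frequency is irrational, Lemma 1 and (S3) give

$$
2\gamma_2=\gamma_1+\gamma_2\ge\ln g+\gamma_0>0 ,
$$

so $E$ is localized.

If its frequency is rational, we verify (S7). All constants in the following estimates are absolute. Since $E\in\Sigma$, we have $|P|=O(1+|A|+|B|)$. The roots in $\xi$ thus have sum $A+O(1)$ and product $O(1+|A|+|B|)$. Failure of domination means that $|\mu_1|=|\mu_2|$ at some phase, where the moduli of the two roots differ by at most $2$. This forces $|A|=O(1+|B|^{1/2})$. Therefore $|\mu_1|=O(1+|B|^{1/2})$ at every phase.

The roots in the variable $g^q\eta$ have sum $B+O(1)$ and product $O(1+|B|)$. Hence

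$$
|B|/2-O(1)\le g^q|\hat\mu_1|\le O(1+|B|).
$$

Lemma 3 gives $g^q|\hat\mu_1|\ge e^{q\gamma_0/2}$, and $q\ge2\pi/\omega_0$. So $|B|$ is arbitrarily large for small $\omega_0$, and (S7) holds.

In either case some irrational frequency has localized spectrum. At the top of the spectrum, $e\to-(4b+4)$ as $\omega_0\to0$. Since $c>-2$, Eq. (S6) holds there, and the spectrum is mixed. ∎

### S5. The golden mean: Theorem 3

By reflection we may assume $120^\circ\le\omega\le144^\circ$. Fix $g=1/5$, let $4\le b\le8$, and take $E$ at the bottom of the spectrum, so that $Q\ge0$. Write $e=2b-2+\delta$.

**Step 1: $0\le\delta\le0.52$, and $\delta\le0.4$ at $b=8$.** Let $(Lu)_n=2u_n-u_{n+1}-u_{n-1}$. Then $-\delta$ is the bottom of the spectrum of $L^2+(b-4)L+gk$. Long constant trial vectors give $\delta\ge0$. Since $\delta$ is convex in $b$, it suffices to bound it at the two endpoints.

For a real sequence $f$, the inequality $(L-f)^2\ge0$ gives

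$$
\langle u,L^2u\rangle\ge\sum_n(f_n+f_{n+1})(u_{n+1}-u_n)^2+\sum_n[(Lf)_n-f_n^2]u_n^2 .
$$

Put $x=\cos\theta_n$ and $\ell=2-2\cos\omega\ge3$. Then $Lx=\ell x$ and $gk=0.8x^2-0.4bx-0.4$.

At $b=4$ take $f=(2/\ell)(x+\frac12)$. Then $f_n+f_{n+1}\ge0$, and the operator is bounded below by

$$
2x-\tfrac49(x+\tfrac12)^2+0.8x^2-1.6x-0.4\ge-0.52 .
$$

At $b=8$ take $f=2x/\ell$. The gradient terms leave at least $3L$. With the positive sequence $\psi=1+0.4x/\ell$ we have $L\ge(L\psi)/\psi\ge0.4x-\frac{0.8}{13}x^2$. The lower bound becomes $(0.8-\frac49-\frac{2.4}{13})x^2-0.4\ge-0.4$.

**Step 2: domination fails for some $b\in[4,8]$.** Suppose it holds throughout. Solutions on the top line then decay exponentially at $-\infty$.

At $b=8$, Step 1 gives $d\le14.4+3.6=c$, so $p\ge0$. By (S5), the closed cone of states with a nonnegative free continuation is invariant. It has nonempty interior, so its iterates approach the top line. The top solutions therefore have one sign.

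A nonnegative top solution $u$ has no zeros. Indeed, suppose $u_0=0$, and let $v$ be $u$ restricted to $n<0$. Then $0\le\langle v,Qv\rangle=-u_{-1}u_1\le0$. Hence $Qv=0$, which forces $v=0$ and then $u=0$. The set of $b$ for which all top solutions have one sign is thus both closed and open. So they can be taken strictly positive at $b=4$.

Let $\phi$ be constant far to the left and zero far to the right. Then

$$
0\le\langle u\phi,Qu\phi\rangle=\sum_n\big[bu_nu_{n+1}(\phi_{n+1}-\phi_n)^2-u_nu_{n+2}(\phi_{n+2}-\phi_n)^2\big].
$$

Choose $\phi_n-\phi_{n+1}=(u_nu_{n+1})^{-1/2}$ on a long interval, and zero elsewhere. With $r_n=u_{n+1}/u_n$, averaging over $n$ and applying Jensen's inequality gives

$$
b\ge\big\langle r_{n+1}+r_n^{-1}+2\sqrt{r_{n+1}/r_n}\big\rangle\ge2\cosh\gamma_1+2>4 .
$$

This is a contradiction at $b=4$.

**Step 3: $\hat\gamma_1\ge\frac13\ln128$ for all $b\in[4,8]$.** In the dual equation put $u_n=b^nv_n$ and $\varepsilon=b^{-2}$. Then

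$$
v_{n+2}=v_{n+1}-D(\theta_n)v_n+\varepsilon v_{n-1}-\varepsilon^2v_{n-2},
$$
$$
b^2D=5[\delta+(b-4)y+y^2]=5[\delta+by-4\sin^2\theta],\qquad y=2-2\cos\theta .
$$

The function $D$ increases with $|\theta|\in[0,180^\circ]$ and is concave in $1/b$. We obtain upper bounds from $D\le5y^2/(16\sin^2\theta-2.08)$, and lower bounds from the endpoints $b=4,8$:

- $D\le0.29,\ 0.51,\ 0.78,\ 0.856$ for $|\theta|\le45^\circ,\ 60^\circ,\ 72^\circ,\ 75^\circ$, respectively.
- $D\ge0.31$ for $|\theta|\ge60^\circ$, and $D\ge1.56$ for $|\theta|\ge117^\circ$.
- $b^2D\ge18.09b-6.91$ for $|\theta|\ge144^\circ$.

Call $n$ a *well* if its phase $\theta$ lies in $[-\omega/2,\omega/2)$. Put $\theta_*=360^\circ-5\omega/2\in[0,60^\circ]$. The next well is $n+2$ if $\theta\ge\theta_*$, and $n+3$ otherwise.

At a well normalize $v_{n+1}=1$, and put $s=v_n$, $t=\varepsilon v_{n-1}$ and $t'=\varepsilon^2v_{n-2}$. We show that the following conditions pass from each well to the next:

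$$
\begin{gathered}
-1.4\le s\le1,\qquad |t|\le0.048,\qquad |t'|\le0.002,\\
s\le0\ \text{ if }\theta<-45^\circ,\qquad s\ge-0.65\ \text{ if }\theta\ge0,\qquad s\ge0\ \text{ if }\theta>45^\circ .
\end{gathered}\tag{S9}
$$

They hold for the initial data $s=t=t'=0$. Write $D_j=D(\theta+j\omega)$. The next three values of $v$ are

$$
X=1-D_0s+t-t',\qquad Y=X-D_1',\qquad Z=Y-D_2X+\varepsilon',
$$

where $D_1'=D_1-\varepsilon(s-t)$ and $\varepsilon'=\varepsilon(1-\varepsilon s)$. By (S9),

$$
-1.05\varepsilon\le D_1'-D_1\le0.091,\qquad 0<\varepsilon'\le1.1\varepsilon ,
$$

and $X$ lies in the following ranges.

| Phase of the well | Range of $X$ |
|---|---|
| $\theta<-45^\circ$ | $[0.95,\ 2.15]$ |
| $-45^\circ\le\theta\le45^\circ$ | $[0.66,\ 1.46]$ |
| $\theta>45^\circ$ | $[0.17,\ 1.05]$ |

Moreover $X\le1.24$ if $\theta\ge0$, and $X\ge0.44$ if $\theta\le60^\circ$.

*Two steps, $\theta\ge\theta_*$.* Here $\theta\ge0$ and $\theta+\omega\in[144^\circ,216^\circ]$. Therefore

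$$
-b^2Y\ge18.09b-7.96-1.24b^2\ge\max(44,\ 0.89b^2).
$$

The new values of $(s,t,t')$ are $(X,\varepsilon,\varepsilon^2s)/Y$. The new phase is negative and $X/Y\in[-1.4,0]$, so (S9) holds.

*Three steps, $\theta<\theta_*$.* Here $\theta+\omega\in[60^\circ,180^\circ]$ and $\theta+2\omega\in[180^\circ,300^\circ]$. These phases equal $180^\circ+\varphi\mp\omega/2$, with $|\varphi|\le180^\circ-\omega$. Let $y_1,y_2$ be the corresponding values of $y$, and put $\tau=2\cos(\omega/2)\in[\frac{\sqrt5-1}2,1]$. Then

$$
y_1+y_2=4+2\tau\cos\varphi\ge4+\tau(2-\tau^2)\ge5 .
$$

The sum $y_1^2+y_2^2=12+8\tau\cos\varphi+4\cos\omega\cos2\varphi$ is concave in $\cos\varphi$. At $\varphi=0$ it equals $2(2+\tau)^2>13.7$. At the other endpoint one of the $y_i$ equals $2-\tau<1.39$, so the sum exceeds $14$. Hence

$$
b^2(D_1+D_2)\ge25b-31.5,\qquad b^2(D_1+D_2-1)\ge52.5 . \tag{S10}
$$

Now $-Z\ge D_1+(D_2-1)X-2.2\varepsilon$, and there are three cases.

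- If $(X-1)(D_2-1)\ge0$, then $-b^2Z\ge50$.
- If $X<1<D_2$, then $\theta\le45^\circ$, since otherwise $\theta+2\omega>285^\circ$ and $D_2<1$. So $X\ge0.66$, and $-b^2Z\ge52.5X-2.2\ge32$.
- If $D_2<1<X$, then $\theta\ge-45^\circ$, since otherwise $\theta+2\omega<243^\circ$ and $D_2>1$. So $(X-1)(1-D_2)\le0.32$, and $-b^2Z\ge25b-33.7-1.32b^2\ge45$.

The new values of $(s,t,t')$ are $(Y,\varepsilon X,\varepsilon^2)/Z$. The three cases give the required bounds on $t$ and $t'$.

To bound the new $s$, note that $X\ge0.44$. So $-Z+Y=D_2X-\varepsilon'\ge X(D_2-2.5\varepsilon)>0$. If $Y\le0$, it follows that $Y/Z\in[0,1]$. If $Y>0$, use $D_1'+D_2-2.5\varepsilon\ge2.55$, which follows from (S10). Since $X<2.55$ and $D_1'>0$,

$$
-Z+Y\ge X(2.55-D_1')\ge2.55\,Y ,
$$

so $Y/Z\in[-0.65,0]$.

It remains to check the signs at the new phase $\theta'=\theta+3\omega-360^\circ$.

- If $\theta'>45^\circ$, then $\theta>-27^\circ$ and $\theta+\omega>117^\circ$. So $D_1'>1.49>X$, and $Y/Z\ge0$.
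- If $\theta'<-45^\circ$, then $\theta<-45^\circ$ and $\theta+\omega<75^\circ$. So $D_1'<0.95\le X$, and $Y/Z\le0$.

This proves (S9) at the next well.

From one well to the next, $|u_{n+1}|$ is multiplied by at least $44$ in two steps, or by at least $32b\ge128$ in three steps. Hence $\hat\gamma_1\ge\frac13\ln128$.

**Conclusion.** At the value of $b$ found in Step 2, Lemma 1 gives $\gamma_1=\gamma_2$. By (S3) and Step 3,

$$
2\gamma_2\ge\hat\gamma_1-\ln5\ge\tfrac13\ln(128/125)>0 .
$$

So the bottom of the spectrum is localized. By continuity the same holds on an open interval of $b$ in $(4,8)$.

For $E\ge0$, Eq. (S6) holds because $0.4(2b+2)<1.04(2+b^2/4)$. The spectrum contains positive energies, and by Lemma 2 they are extended. Both conclusions at the two ends of the spectrum persist for nearby $\lambda$. ∎
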